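\documentclass{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\egon}{egon}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Bridges and gonality loci of tropical plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leitz, Morrison, Newman-Taylor and Wang conjectured that the smooth tropical plane curves of genus $g$ and gonality $d$ have as many moduli as their algebraic counterparts. We show that this fails in every sufficiently large genus, and we find the true number of moduli, up to an error $O(\sqrt d)$, for $d$ up to about $\sqrt{2g}$. We also prove that smooth complex plane curves of every degree at least four have hyperelliptic stable limits.
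\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Max Noether, a smooth plane curve of degree $n\geq 2$ has gonality $n-1$. More generally, the gonality of a non-degenerate curve depends only on its Newton polygon $P$, and almost always equals the lattice width of $P$ \cite{CC2}. Following \cite{LMNW}, we call this number the \emph{expected gonality} of $P$.

Among the skeletons of smooth tropical plane curves of genus $g$, let $\M_{g,d}$ be the locus of those with gonality $d$, and let $\M_{g,\underline d}$ be the locus of those arising from a polygon of expected gonality $d$. The second locus has the same dimension as the space of non-degenerate algebraic curves of genus $g$ and gonality $d$. Leitz, Morrison, Newman-Taylor and Wang proved that $\dim \M_{g,d}=\dim\M_{g,\underline d}$ when $d\geq3$ and $g\geq\max\{d^3,32\}$, and conjectured that this holds for all $g$ and $d$ \cite[Theorem 1.2 and Conjecture 1.3]{LMNW}. We prove two theorems. The first disproves this conjecture and gives the formula that replaces it.

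\begin{theorem*}(\ref{dimension_theorem})
There is a constant $C$ such that, for $C\leq d\leq \sqrt{2g}-Cg^{1/4}$,
\begin{align*}
\dim\M_{g,\underline d}&=g+\frac{2g}{d-1}+2d+O(\sqrt d),\\
\dim\M_{g,d}&=g+\max\Big\{\frac{2g}{d-1}+2d,\ 3\sqrt{2g}\Big\}+O(\sqrt d).
\end{align*}
Moreover, $\dim\M_{g,d}>\dim\M_{g,\underline d}$ whenever $\sqrt{g/2}+Cg^{1/4}\leq d\leq\sqrt{2g}-Cg^{1/4}$.
\end{theorem*}

\begin{theorem*}(\ref{limit_theorem})
Let $n\geq4$ and $g=\binom{n-1}2$. In $\overline{\mathcal M}_g$, the closure of the locus of smooth plane curves of degree $n$ meets the closure of the hyperelliptic locus. The intersection has dimension at least $g-n+1$.
\end{theorem*}

All implied constants in this paper are absolute. The two tropical loci are defined precisely in Definition \ref{def:loci}, and Example \ref{explicit} gives an explicit pair $(g,d)$ at which their dimensions differ.

\medskip

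The dimension conjecture is a weak form of the conjecture that gonality always equals expected gonality \cite[Conjecture 1.1]{LMNW}, which holds for hyperelliptic curves by a theorem of Morrison \cite{Mo}. A single curve of low gonality would not contradict the weak form. To contradict it, one needs a family with more moduli than any polygon of the corresponding expected gonality provides, and one must know the gonality of its members exactly.

The second theorem should be compared with what is known about smooth limits. Griffin \cite{Gr} showed that plane quintics specialize to smooth hyperelliptic curves. DeVleming and Stapleton \cite{DS} found non-planar smooth limits in every Markov degree greater than two, and proved that every smooth limit of plane septics is planar. For $n=7$, the two closures therefore meet only in the boundary.

\medskip

Both proofs cut the Newton polygon along long segments of lattice length one. These are dual to bridges of the tropical curve. Chips cross a bridge freely, so the same chips can be used for a horizontal projection on one side and a vertical projection on the other. The cut itself costs only a bounded number of moduli. We count moduli with triangulations like those of \cite{BJMS,CDJMS}, and we bound the gonality from below by degenerating to a graph used by Castryck and Cools \cite{CC1}.

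\medskip

We do not determine the dimensions when $d>\sqrt{2g}-Cg^{1/4}$. Our error term also leaves the following open.

\begin{question}
Is $\dim\M_{g,d}=\dim\M_{g,\underline d}$ whenever $g\geq 2d^2$?
\end{question}

By Theorem \ref{dimension_theorem}, the constant $2$ here could not be lowered.

\section{Preliminaries}

We fix notation and prove three lemmas on gonality. For background, see \cite{BJMS,MS}.

\subsection{Smooth tropical plane curves}

Let $P\subset\R^2$ be a convex lattice polygon. Its \emph{genus} $g(P)$ is its number of interior lattice points, and $P^{(1)}$ is their convex hull. Its \emph{lattice width} $\lw(P)$ is the least height of a horizontal strip containing a unimodular image of $P$. We write $\Sigma=\conv\{(0,0),(1,0),(0,1)\}$. The only fact we need about expected gonality is that, in genus at least five, $\egon(P)=\lw(P)$ unless $P$ is equivalent to a multiple of $\Sigma$, in which case $\egon(P)=\lw(P)-1$ \cite[Section 2.2]{LMNW}.

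A height function $\omega:P\cap\Z^2\to\R$ induces a \emph{regular subdivision} of $P$ through its lower convex hull. The corner locus of $\max_m(\langle m,\cdot\rangle-\omega(m))$ is a tropical curve dual to this subdivision, with rays along the outer normals of $P$. The curve is \emph{smooth} if the subdivision is a unimodular triangulation $\T$. The height functions inducing $\T$ form an open cone $\sigma(\T)$.

The bounded edges, with their lattice lengths, form a metric graph $\Gamma_\omega$. The edge dual to an edge $e$ of $\T$ has length $\lambda_e(\omega)$, where $\lambda_e$ is a linear form that vanishes exactly when $\omega$ is affine on the vertices of the two triangles containing $e$. The \emph{skeleton} is obtained from $\Gamma_\omega$ by repeatedly removing leaves and then suppressing two-valent vertices. The skeletons arising from $P$ form a locus $\M_P$ in the moduli space of metric graphs of genus $g(P)$. Adding an affine function to $\omega$ changes no length, so
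\begin{equation}\label{trivial_bound}
\dim\M_P\leq|P\cap\Z^2|-3.
\end{equation}

A \emph{primitive chord} of $P$ is a segment of lattice length one that joins two boundary lattice points and cuts $P$ into two polygons $P_1$ and $P_2$. Any regular subdivisions of $P_1$ and $P_2$ combine to give a regular subdivision of $P$. To see this, subtract affine functions so that both height functions vanish at the ends of the chord. Then add a large multiple of the distance from the line through the chord.

\subsection{Gonality of metric graphs}

For a continuous piecewise linear function $f$ with integer slopes on a metric graph $\Gamma$, the coefficient of $\dv(f)$ at a point is the sum of the outgoing slopes there. Two divisors are \emph{equivalent} if they differ by some $\dv(f)$. A divisor \emph{reaches} a point if it is equivalent to an effective divisor containing that point, and it has \emph{positive rank} if it reaches every point. By \cite{Luo}, it suffices to reach the vertices of a loopless model. The \emph{gonality} $\gon(\Gamma)$ is the least degree of a divisor of positive rank. Removing a leaf does not change it.

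\begin{definition}\label{def:loci}
We set
\[
\M_{g,d}=\bigcup_{g(P)=g}\{\Gamma\in\M_P:\gon(\Gamma)=d\},\qquad
\M_{g,\underline d}=\bigcup_{g(P)=g,\ \egon(P)=d}\M_P .
\]
As in \cite{LMNW}, the dimension of such a locus is the largest dimension of a ball that it contains.
\end{definition}

Both unions are finite, since there are finitely many polygons of each positive genus up to equivalence. Our first lemma is the usual bound coming from a coordinate projection. We will need to know where the chips sit.

\begin{lemma}\label{projection}
Suppose that $\omega$ induces a unimodular triangulation of a polygon of height $w$. For each ray with primitive direction $(-s,t)$, where $s>0$, place $s$ chips at its vertex. The resulting divisor $E$ on $\Gamma_\omega$ has degree $w$ and positive rank. The same holds with the two coordinates exchanged.
\end{lemma}

\begin{proof}
These rays are dual to the primitive segments on the left side of the polygon, and $s$ is the height of the segment. Hence $\deg E=w$.

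Let $v$ be a vertex with first coordinate $c$, and let $f=-\min(x,c)$ on $\Gamma_\omega$. We examine $E+\dv(f)$. Where $x>c$, it agrees with $E$. At a point with $x<c$, the balancing condition shows that its coefficient is the sum of the slopes of $x$ on the rays leaving that point to the right. At a point with $x=c$, its coefficient is the sum of the slopes of $-x$ on all edges and rays leaving to the left. So it is effective. It contains $v$, because some edge or ray leaves $v$ to the left.
\end{proof}

In particular, every graph in $\M_P$ has gonality at most $\lw(P)$. The next lemma is a standard semicontinuity statement; compare \cite{LPP}. It shows that the same bound holds on the closure of $\M_P$, so our results are unaffected if $\M_P$ is replaced by its closure in Definition \ref{def:loci}.

\begin{lemma}\label{semicontinuity}
Let $\Gamma_1,\Gamma_2,\ldots$ be metric graphs of gonality at most $k$ on a fixed underlying graph, with convergent edge lengths. Let $\Gamma_\infty$ have the limiting lengths, with the edges of length zero contracted. Then $\gon(\Gamma_\infty)\leq k$.
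\end{lemma}

\begin{proof}
Declare the midpoints of the edges to be vertices, so that the resulting model of $\Gamma_\infty$ has no loops. Choose an effective divisor $E_n$ of degree $k$ and positive rank on $\Gamma_n$. For each vertex $v$, choose $f_{n,v}$ with $E_{n,v}=E_n+\dv(f_{n,v})\geq v$. The slopes of $f_{n,v}$ are at most $k$ in absolute value.

Subdivide $\Gamma_n$ at the supports of all these divisors. After passing to a subsequence, the subdivided graph, the divisors and the slopes are independent of $n$, and the lengths of all segments converge. Normalized to vanish at $v$, the functions $f_{n,v}$ converge to a function $f_v$ on $\Gamma_\infty$. The two outgoing slopes on a contracted segment cancel, so $\dv(f_v)$ is the image of $E_{n,v}-E_n$. Thus the image of $E_n$ reaches every vertex of $\Gamma_\infty$.
\end{proof}

Let $B_d$ be the graph with vertices $v_1,\ldots,v_d$ and with $i+1$ edges between $v_i$ and $v_{i+1}$. Graphs of this kind are used in \cite[Section 9]{CC1}. We include a proof of the bound we need.

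\begin{lemma}\label{banana}
For any edge lengths, a divisor on $B_d$ that reaches every vertex has degree at least $d$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Call an effective divisor \emph{spread} if each open edge carries at most one chip. Two chips in an open edge can be slid apart until one meets a vertex. So any effective divisor can be made spread without taking chips from vertices.

Suppose that $E$ reaches every vertex and has degree less than $d$. We may take $E$ to be spread and to contain $v_d$. For $i<d$, choose a spread divisor $E'=E+\dv(f)$ containing $v_i$.

If $f(v_{d-1})\neq f(v_d)$, take a general number $c$ between these values. The set $\{f>c\}$ has a boundary point on each of the $d$ edges joining $v_{d-1}$ to $v_d$. Then $\dv(f)$ has degree at most $-d$ on this set, which is impossible. Hence $f(v_{d-1})=f(v_d)$.

Along each of those $d$ edges, the slope of $f$ rises at most once and falls at most once, each time by one. It cannot take both signs, so $f$ is constant there. It follows that the restrictions of $E$ and $E'$ to $B_{d-1}$ are equivalent. The restriction of $E$ therefore reaches every vertex of $B_{d-1}$ and has degree less than $d-1$, a contradiction.
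\end{proof}

\section{The gonality locus can be larger than expected}

By \eqref{trivial_bound}, a polygon of given genus can have many moduli only if it has many boundary points. A polygon of width $d$ has at most about $2g/d+2d$ of these, while a multiple of $\Sigma$ has about $3\sqrt{2g}$. The second number is the larger one when $\sqrt{g/2}<d<\sqrt{2g}$. We will show that the gonality of curves from the triangle can be lowered through this range at almost no cost in moduli.

\medskip

We begin with upper bounds. The first inequality below gives a slightly weaker form of \cite[Theorem 1.4]{LMNW}. The second is needed for wide polygons.

\begin{lemma}\label{boundary_bound}
Let $P$ have genus $g$, lattice width $w\geq2$, and $r$ boundary lattice points. Then
\[
r\leq\frac{2g}{w-1}+2w+2,\qquad\text{and}\qquad r\leq\frac{6g}{w-5}\quad\text{if } w\geq6 .
\]
\end{lemma}

\begin{proof}
By Pick's theorem, the area $A$ satisfies $2A=2g-2+r$. Place $P$ in a strip of height $w$, and let $p,q\geq0$ be the lengths of its top and bottom faces. Then $r\leq p+q+2w$, and convexity gives $2A\geq w(p+q)$. Hence $2g-2+r\geq w(r-2w)$, which is the first inequality.

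By \cite[Theorem 4]{CC1}, passing from a two-dimensional lattice polygon to the convex hull of its interior lattice points lowers the lattice width by at most three, where the empty set has width $-1$. We can therefore take this step $t=\lfloor w/3\rfloor$ times and still have a lattice point left. This point has lattice distance at least $t$ from every edge of $P$. Joining it to the edges shows that $2A\geq tr$. So $(t-1)r\leq2g$, and $t-1\geq(w-5)/3$.
\end{proof}

Next we construct triangulations with many moduli. They are modelled on the honeycomb triangulations of \cite{BJMS} and the beehive triangulations of \cite{CDJMS}. A \emph{unit triangle} is a lattice translate of $\pm\Sigma$, and a \emph{unit edge} is one of its sides. For an edge $F$ of a polygon $P$, let $F^+$ consist of the lattice points of $F$ together with the interior lattice points of $P$ at lattice distance one from $F$.

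\begin{definition}
A lattice point in the relative interior of an edge $F$ of $P$ is \emph{anchored} if it forms a unit triangle with two interior lattice points belonging to $F^+$. We write $\beta(P)$ for the number of anchored points.
\end{definition}

\begin{lemma}\label{triangulation}
If $P^{(1)}$ is two-dimensional, then $P$ has a regular unimodular triangulation such that:
\begin{enumerate}
\item $P^{(1)}$ is a union of triangles;
\item a unit edge or unit triangle is a face whenever its vertices all lie in $P^{(1)}$, or all lie in one set $F^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ equal $0$ at the interior lattice points and $1$ at the boundary ones. The zero function is at most $h$, with equality exactly at the interior points. If $\delta_F$ denotes lattice distance from an edge $F$, then $1-\delta_F\leq h$, with equality exactly on $F^+$. So these sets give faces of the subdivision induced by $h$, and every lattice point lies on the lower hull.

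Let $Q=x^2+xy+y^2$. Adding a small multiple of $Q$ to $h$ subdivides each face according to $Q$ \cite[Section 2.3]{DRS}. As $Q$ is strictly convex, every lattice point becomes a vertex. The function
\[
2(Q-x-y)=x(x-1)+y(y-1)+(x+y)(x+y-1)
\]
vanishes at the vertices of $\Sigma$ and is positive at all other lattice points. By translation and the symmetry $m\mapsto -m$, every unit triangle and unit edge is a face of the subdivision that $Q$ induces on any set of lattice points containing its vertices. A last generic perturbation produces a triangulation and keeps these faces. It is unimodular because it uses every lattice point.
\end{proof}

We call such a triangulation \emph{standard}.

\begin{lemma}\label{rank}
Let $P$ have genus $g$. Suppose that either $P=P_1$, or $P$ is cut by a primitive chord into $P_1$ and $P_2$. Suppose that each $P_i^{(1)}$ is two-dimensional, and let $\T$ restrict to a standard triangulation of each $P_i$. Then the skeletons arising from any nonempty open subset of $\sigma(\T)$ form a locus of dimension at least
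\[
g+\sum_i\big(\beta(P_i)-3\big).
\]
\end{lemma}

\begin{proof}
Call an edge of $\T$ \emph{inner} if both of its ends are interior points of $P$. If a triangle has an inner edge, then all three of its sides are dual to edges lying on cycles. It therefore gives a trivalent vertex of the skeleton. So for each inner edge $e$, the form $\lambda_e$ is the length of a whole edge of the skeleton. The skeleton determines its vector of edge lengths up to a finite group. It is thus enough to bound the rank of the forms $\lambda_e$ with $e$ inner.

Suppose that they all vanish at $\omega\in\R^{P\cap\Z^2}$. The triangles in $P_i^{(1)}$ are connected through inner edges, so $\omega$ agrees with one affine function on $P_i^{(1)}\cap\Z^2$. Each anchored point of $P_i$ is a vertex of a triangle attached to these along an inner edge, so $\omega$ agrees with the same function there. This imposes $g(P_i)+\beta(P_i)-3$ independent conditions on $\omega$. The sets of points involved are disjoint for different $i$, and $\sum_i g(P_i)=g$.
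\end{proof}

We can now give the main construction. To reach every genus, we allow the corner at the origin to be trimmed. For an integer $\mu\geq0$, a \emph{$\mu$-truncation} of a polygon is a convex lattice polygon that is contained in it and agrees with it outside $\mu\Sigma$.

\begin{proposition}\label{construction}
Let $a,d\geq\mu+3$ and $n=a+d$.
\begin{enumerate}
\item[(i)] If $g$ is the genus of a $\mu$-truncation $P$ of $\conv\{(0,0),(n,0),(a,d),(0,d)\}$, then $\egon(P)=d$ and
\[
\dim(\M_P\cap\M_{g,d})\geq g+2a+3d-11-2\mu .
\]
\item[(ii)] If $d-a-1\geq\mu+3$ and $g$ is the genus of a $\mu$-truncation $P$ of $n\Sigma$, then
\[
\dim(\M_P\cap\M_{g,d})\geq g+3n-19-2\mu .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i), set $j=d$ and $P_1=P$. In case (ii), set $j=d-a-1$. The segment from $(0,j)$ to $(a,d)$ then has direction $(a,a+1)$, so it is a primitive chord. It cuts $P$ into a lower piece $P_1$ and the triangle
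\[
P_2=\conv\{(0,j),(a,d),(0,n)\}.
\]
In both cases $P_1$ is a $\mu$-truncation of $\conv\{(0,0),(n,0),(a,d),(0,j)\}$. Since $a,d\geq\mu+3$, each $P_i^{(1)}$ is two-dimensional. Give each piece a standard triangulation, and let $\T$ be the resulting regular triangulation of $P$.

\smallskip

\emph{The gonality is at most $d$.} Let $\omega\in\sigma(\T)$. In case (i), apply Lemma \ref{projection}. In case (ii), $\Gamma_\omega$ consists of the graphs $\Gamma_1$ and $\Gamma_2$ of the two pieces, together with a bridge from a vertex $p_1\in\Gamma_1$ to a vertex $p_2\in\Gamma_2$.

As an edge of $P_1$, the chord has outer normal $(-a-1,a)$. Lemma \ref{projection} gives an effective divisor $E$ of degree $d$ and positive rank on $\Gamma_1$, with at least $a+1$ chips at $p_1$. As an edge of $P_2$, the chord has outer normal $(a+1,-a)$, and no other edge of $P_2$ has a normal pointing downward. By the same lemma with the coordinates exchanged, $ap_2$ has positive rank on $\Gamma_2$.

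A function on either piece extends by a constant to the rest of $\Gamma_\omega$, and $p_1$ is equivalent to $p_2$. So $E$ reaches every vertex of $\Gamma_1$. After moving $a$ chips across the bridge, it also reaches every vertex of $\Gamma_2$.

\smallskip

\emph{The gonality is at least $d$ on an open set.} For $a\leq i\leq n-2$, consider the vertical segment from $(i,0)$ to $(i,n-i)$. Its lattice points other than the ends are interior to $P_1$. By Lemma \ref{triangulation}(2), the segment is a union of edges of $\T$. Hence the convex function
\[
\omega_0=\sum_{i=a}^{n-2}|x-i|
\]
lies in the closure of $\sigma(\T)$, and $\lambda_e(\omega_0)>0$ exactly for the edges $e$ on these segments.

The segments have lengths $d,d-1,\ldots,2$, and they cut $P$ into $d$ convex pieces. Contracting the edges of length zero thus gives $B_d$. By Lemmas \ref{semicontinuity} and \ref{banana}, $\gon(\Gamma_\omega)=d$ for all $\omega\in\sigma(\T)$ close enough to $\omega_0$. In case (i) this forces $\lw(P)=d$. Since $P$ is not a triangle in that case, $\egon(P)=d$.

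\smallskip

\emph{The number of moduli.} Before truncation, the following points are anchored.
\[
\begin{array}{c|c|c|c}
\text{polygon}&\text{point}&\text{other two vertices}&\text{range}\\ \hline
P_1&(i,0)&(i-1,1),\ (i,1)&2\leq i\leq n-2\\
P_1&(0,i)&(1,i-1),\ (1,i)&2\leq i\leq j-1\\
P_1&(i,n-i)&(i-1,n-i),\ (i,n-i-1)&a+1\leq i\leq n-2\\
P_1,\text{ case (i)}&(i,d)&(i,d-1),\ (i+1,d-1)&1\leq i\leq a-1\\
P_2,\text{ case (ii)}&(0,i)&(1,i-1),\ (1,i)&j+3\leq i\leq n-2\\
P_2,\text{ case (ii)}&(i,n-i)&(i-1,n-i),\ (i,n-i-1)&2\leq i\leq a-1
\end{array}
\]
There are $2a+3d-8$ of them in case (i) and $3n-13$ in case (ii). Truncation affects only the first two rows, and only for $i\leq\mu$. Lemma \ref{rank} now gives both bounds.
\end{proof}

\begin{example}\label{explicit}
Take $n=100$, $d=71$ and $\mu=0$, so that $g=4851$. The chord runs from $(0,41)$ to $(29,71)$, and part (ii) gives $\dim\M_{4851,71}\geq5132$. A polygon of this genus with expected gonality $71$ has lattice width $71$, since $72\Sigma$ has a different genus. By Lemma \ref{boundary_bound}, it has at most $282$ boundary points. Hence $\dim\M_{4851,\underline{71}}\leq5130$.
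\end{example}

It remains to choose the parameters for a given genus. For this we use Lemma \ref{corner} from the appendix.

\begin{theorem}\label{dimension_theorem}
There is a constant $C$ such that, for $C\leq d\leq \sqrt{2g}-Cg^{1/4}$,
\begin{align*}
\dim\M_{g,\underline d}&=g+\frac{2g}{d-1}+2d+O(\sqrt d),\\
\dim\M_{g,d}&=g+\max\Big\{\frac{2g}{d-1}+2d,\ 3\sqrt{2g}\Big\}+O(\sqrt d).
\end{align*}
Moreover, $\dim\M_{g,d}>\dim\M_{g,\underline d}$ whenever $\sqrt{g/2}+Cg^{1/4}\leq d\leq\sqrt{2g}-Cg^{1/4}$.
\end{theorem}

\begin{proof}
None of the implied constants below depends on $C$, once $C$ is large enough. Write $\phi(w)=2g/(w-1)+2(w-1)$. This function is convex for $w>1$, and with $u=w-1$ we have
\begin{equation}\label{gap}
3\sqrt{2g}-\phi(w)=\frac{2}{u}\big(u-\sqrt{g/2}\big)\big(\sqrt{2g}-u\big).
\end{equation}

We first prove the upper bounds, using \eqref{trivial_bound} and Lemma \ref{boundary_bound}. A polygon of expected gonality $d$ has width $d$ or $d+1$, so $\dim\M_{g,\underline d}\leq g+\phi(d)+O(1)$. A polygon contributing to $\M_{g,d}$ has width $w\geq d$. If $w\leq\sqrt{2g}+1$, convexity gives $\phi(w)\leq\max\{\phi(d),3\sqrt{2g}\}$. Otherwise the polygon has at most $6g/(\sqrt{2g}-4)=3\sqrt{2g}+O(1)$ boundary points. In either case, $\dim\M_P\leq g+\max\{\phi(d),3\sqrt{2g}\}+O(1)$.

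\smallskip

For the lower bounds, put
\[
m=\lceil2\sqrt d\,\rceil+1,\qquad \mu=10m,\qquad N=\binom{6m}2+\binom{3m}2 .
\]
Then $\binom m2\geq2d$, $\mu=O(\sqrt d)$ and $N=O(d)$. For large $C$, both $d$ and $\sqrt{2g}-d$ are at least $\mu+3$.

The trapezoid in Proposition \ref{construction}(i) has genus $(d-1)a+\binom{d-1}2$. Take the least $a$ for which this is at least $g+N$. Then
\[
a=\frac g{d-1}-\frac d2+O(1),\qquad a\geq\frac{2g-d^2}{2d}\geq\sqrt{2g}-d\geq\mu+3 .
\]
The genus exceeds $g+N$ by less than $d$, so Lemma \ref{corner} gives a $\mu$-truncation of genus $g$. Both loci therefore have dimension at least $g+\phi(d)-O(\sqrt d)$. This proves the first formula.

Now take the least positive $n$ with $\binom{n-1}2\geq g+N$, and redefine $a=n-d$. Then $\sqrt{2g}\leq n\leq\sqrt{2g}+O(1)$, so again $a\geq\mu+3$. There are two cases.
\begin{enumerate}
\item Suppose that $d-a-1\geq\mu+3$. Then $n<2d$, and the genus of $n\Sigma$ exceeds $g+N$ by less than $2d$. So $n\Sigma$ has a $\mu$-truncation of genus $g$. Proposition \ref{construction}(ii) gives $\dim\M_{g,d}\geq g+3\sqrt{2g}-O(\sqrt d)$.
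\item Otherwise $d\leq\sqrt{g/2}+O(\sqrt d)$. By \eqref{gap}, $\phi(d)\geq3\sqrt{2g}-O(\sqrt d)$, so the trapezoid already gives the same bound.
\end{enumerate}
This proves the second formula.

\smallskip

Finally, let $\sqrt{g/2}+Cg^{1/4}\leq d\leq\sqrt{2g}-Cg^{1/4}$, and take $w=d$ in \eqref{gap}. The two factors in parentheses sum to $\sqrt{g/2}$, and each is at least $Cg^{1/4}-1$. Since $u\leq\sqrt{2g}$, we get $3\sqrt{2g}-\phi(d)\geq(Cg^{1/4}-1)/2$. For large $C$ this exceeds the error terms, which are $O(g^{1/4})$.
\end{proof}

\section{Plane curves of every degree have hyperelliptic stable limits}

In this section we cut $n\Sigma$ along many primitive chords at once, so that each piece contains at most one row of interior points. We work over $\mathbb C$ and use two standard facts.

The first is toric degeneration \cite[Section 7]{CC1}. Suppose that a subdivision of $n\Sigma$ is given by the domains of linearity of a convex function $\omega$ with integer values at lattice points. For general coefficients $c_{ij}$ and small $t\neq0$, the equation
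\[
\sum c_{ij}t^{\omega(i,j)}x^iy^j=0
\]
defines a smooth plane curve of degree $n$. As $t\to0$, it degenerates to a nodal curve with one component for each two-dimensional cell $\tau$, namely the smooth model of $\sum_{(i,j)\in\tau}c_{ij}x^iy^j=0$. Two components meet at the points at infinity belonging to the common edge of their cells. The number of these points is the lattice length of the edge.

The second is that a stable curve lies in the closure of the hyperelliptic locus if it has an involution with finitely many fixed points whose quotient has arithmetic genus zero \cite[Chapter XI, Section 3]{ACG}.

\medskip

We now describe the subdivision. Let $L_k=(0,k)$ and $R_k=(n-k,k)$ be the ends of row $k$. The segments $L_{k+1}R_k$, for $0\leq k\leq n-2$, have height one and are disjoint. These primitive chords cut $n\Sigma$ into two \emph{end triangles} of genus zero and the \emph{blocks}
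\[
\conv\{L_k,R_{k-1},R_k,L_{k+1}\},\qquad 1\leq k\leq n-2 .
\]
Fix a block, put $\ell=n-k$, and abbreviate
\[
L=L_k,\quad R=R_k,\quad N=L_{k+1},\quad S=R_{k-1},\quad A=(1,k),\quad B=(\ell-1,k).
\]
The sides $LS$ and $RN$ are chords, while $LN$ and $RS$ lie on the boundary of $n\Sigma$. Cut the block into the four unimodular triangles $LAN$, $LAS$, $BRN$, $BRS$ and a \emph{middle part}, as follows.
\begin{itemize}
\item If $\ell\geq4$, the middle part is the quadrilateral $ASBN$. It is convex, because $NS$ crosses the row at $x=(\ell+1)/2$, strictly between $A$ and $B$.
\item If $\ell=3$, it consists of the two triangles $ABN$ and $ABS$.
\item If $\ell=2$, then $A=B$ and it is empty.
\end{itemize}
For $\ell\geq4$, this subdivision is induced by height $1$ at $L$ and $R$ and height $0$ elsewhere. For $\ell\leq3$, it is induced by $x^2$ on the row and large heights at $N$ and $S$. Gluing along the chords gives a regular subdivision of $n\Sigma$, all of whose interior edges have lattice length one.

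\begin{proposition}\label{hyperelliptic}
For general coefficients, the stable limit of the corresponding family of plane curves lies in the closure of the hyperelliptic locus.
\end{proposition}

\begin{proof}
In each block, the triangles $LAN$ and $BRS$ give rational components with only two nodes. Contract them, and call the resulting nodal curve $X$. Let $U$ and $V$ be the rational components given by $LAS$ and $BRN$. Each has three nodes, one of which comes from a chord. Let $\iota$ act on each of $U$ and $V$ by the involution that fixes this node and exchanges the other two.

If $\ell=2$, the other two nodes join $U$ to $V$, and the two involutions are compatible.

If $\ell=3$, the middle part gives two rational curves that meet once, and each meets $U$ and $V$ once. Let $\iota$ exchange them by the isomorphism matching their three nodes.

If $\ell\geq4$, the middle part gives a curve $Y_\ell$ with equation
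\[
\alpha y^2+x\,b(x)\,y+\gamma x^{\ell+1}=0,\qquad \deg b=\ell-2,\quad b(0)\neq0 .
\]
The function $x$ is a double cover branched at the roots of
\begin{equation}\label{branch}
b(x)^2-4\alpha\gamma x^{\ell-1}.
\end{equation}
This polynomial has nonzero constant term and even degree $2\ell-4$, so $x$ is unramified over $0$ and $\infty$. The two points over $0$ belong to the edges $AN$ and $AS$, and they are the nodes joining $Y_\ell$ to $U$. The two points over $\infty$ belong to $BN$ and $BS$, and they join $Y_\ell$ to $V$. Let $\iota$ act on $Y_\ell$ by the covering involution, which exchanges the two points of each pair.

Each end triangle gives a rational component with one node. There we choose any nontrivial involution fixing the node.

These involutions agree at all nodes and define an involution $\iota$ of $X$ with finitely many fixed points. The quotient is a chain of smooth rational curves, so $H^1(X,\mathcal O_X)^\iota=0$. Passing to the stable model does not change $H^1(X,\mathcal O_X)$. The induced involution of the stable model therefore has finitely many fixed points and a quotient of arithmetic genus zero.
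\end{proof}

Counting the moduli of these limits gives our second main result.

\begin{theorem}\label{limit_theorem}
Let $n\geq4$ and $g=\binom{n-1}2$. In $\overline{\mathcal M}_g$, the closure of the locus of smooth plane curves of degree $n$ meets the closure of the hyperelliptic locus. The intersection has dimension at least $g-n+1$.
\end{theorem}

\begin{proof}
The intersection is nonempty by Proposition \ref{hyperelliptic}. For $4\leq\ell\leq n-1$, the curve $Y_\ell$ has genus $\ell-3\geq1$. It is a component of the normalization of the stable limit, with four points lying over nodes. The divisor of $x$ is supported on these points. So the stable limit determines the roots of \eqref{branch} up to a common scalar and finitely many choices.

Fix $\alpha$ and $\gamma$. Then the roots of \eqref{branch} determine $b$ up to sign. Indeed, suppose that
\[
b_1^2-4\alpha\gamma x^{\ell-1}=c^2(b^2-4\alpha\gamma x^{\ell-1}).
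\]
Since $b(0)\neq0$, reducing modulo $x^{\ell-1}$ gives $b_1\equiv\pm cb$. Both sides have degree $\ell-2$, so $b_1=\pm cb$, and then $c^2=1$.

The polynomial $b$ has $\ell-1$ coefficients, so the pointed curve $Y_\ell$ has at least $\ell-2$ moduli. Different blocks use the coefficients of different rows, and these vary independently. The limits thus form a family of dimension at least
\[
\sum_{\ell=4}^{n-1}(\ell-2)=\binom{n-2}2-1=g-n+1.\qedhere
\]
\end{proof}

\begin{remark}
The locus of smooth plane curves of degree $n$ has dimension $g+3n-9$. The hyperelliptic limits therefore have codimension at most $4n-10$ in its closure. A proper intersection of the two closures would have dimension only $3n-7$.
\end{remark}

\appendix
\section{Adjusting the genus of a polygon}

Here we prove the lemma used in Theorem \ref{dimension_theorem} to obtain a prescribed genus.

\begin{lemma}\label{corner}
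Let $m\geq1$. Suppose that $P$ has a vertex at the origin, with edges of length greater than $10m$ along the two positive axes. For each integer $e$ with $0\leq e\leq\binom m2$, there is a $10m$-truncation of $P$ of genus
\[
g(P)-\binom{6m}2-\binom{3m}2-e .
\]
\end{lemma}

\begin{proof}
Call a vertex $v$ \emph{smooth} if the primitive vectors $u_1,u_2$ along its edges form a basis of $\Z^2$. If both edges have lattice length greater than $s\geq1$, a \emph{cut of size $s$} removes the triangle with vertices $v$, $v+su_1$ and $v+su_2$. It creates an edge of lattice length $s$ with two smooth vertices. The area drops by $s^2/2$ and the number of boundary points drops by $s$. By Pick's theorem, the genus drops by $\binom s2$.

Make a cut of size $6m$ at the origin, and then a cut of size $3m$ at $(6m,0)$. This leaves the smooth vertices $(0,6m)$, $(3m,3m)$ and $(9m,0)$. The two edges between them have lattice length $3m$, and the adjacent edges on the axes are longer than $m$.

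By Gauss's theorem on triangular numbers, $e=\binom{s_1}2+\binom{s_2}2+\binom{s_3}2$ for some positive integers $s_i$, which are necessarily at most $m$. Make cuts of these sizes at the three vertices. The three triangles removed are disjoint, and all five cuts take place inside $10m\Sigma$.
\end{proof}

\end{document}
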